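\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\newtheorem*{thmd}{Theorem D}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Af}{\mathbb{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\NA}{\mathrm{NA}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\bary}{bar}
\DeclareMathOperator{\Mab}{Mab}
\DeclareMathOperator{\MA}{MA}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Div}{Div}
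\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\av}{av}

\begin{document}

\title[The range of the barycenter criterion]{The range of the barycenter
criterion for Mabuchi's K-energy on spherical varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a coercivity criterion for the log Mabuchi functional of a polarized
spherical manifold, in particular of a horosymmetric one, in which the
positivity hypothesis of Zhou--Zhu and Delcroix is relaxed by a volume term.
In dimension $n$, we show that coercivity is equivalent to a barycenter
condition for all polarizations within distance $1/\sqrt{n+1}$ of the log
anticanonical class. The earlier hypotheses can fail at a distance of order
$1/n$, and our statement becomes false with $3/\sqrt{n+1}$. In the same range
we obtain a valuative criterion for the existence of constant scalar curvature
Kähler metrics on arbitrary projective manifolds.
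\end{abstract}

\maketitle

\section*{Introduction}

The existence of a Kähler-Einstein metric on a spherical Fano manifold is
decided by the position of one barycenter \cite{DelKS}. For other
polarizations, the existence of a constant scalar curvature Kähler (cscK)
metric is characterized by stability conditions \cite{Li22,Del23,BJ25}. On a
spherical manifold these ask for the positivity of a linear functional on an
infinite dimensional cone of convex functions, and the problem is to make them
effective \cite{Del25}. In rank one a barycenter always suffices
\cite{DelRk1}. In arbitrary rank there is a family of criteria, due to Zhou
and Zhu for toric manifolds \cite{ZZ08}, to Li, Zhou and Zhu for group
compactifications \cite{LZZ18}, and to Delcroix for horosymmetric manifolds
\cite[Theorem~D]{DelHoro} and then for spherical varieties
\cite[Theorem~1.2]{Del23}. Each combines a barycenter condition with a
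positivity hypothesis on the polarization. We weaken this hypothesis, and we
determine up to a factor three how far from the anticanonical class a
barycenter still decides coercivity.

We first fix some notation. Let $G$ be a connected complex reductive group,
with a Borel subgroup $B$ and a maximal compact subgroup $K$. Let $X$ be a
smooth projective spherical $G$-variety of dimension $n$, and let
$\Theta=\sum c_YY$ be an effective $G$-stable $\Q$-divisor such that
$(X,\Theta)$ is klt. Let $L$ be an ample $G$-linearized $\Q$-line bundle, and
set
\[
K_\Theta=K_X+\Theta,\qquad \bar S_\Theta=-n\,K_\Theta\cdot L^{n-1}/L^n .
\]
We write $\cM$ for the weight lattice, $\cC\subset\cM_\R^*$ for the opposite
of the valuation cone, and $\cC_0=\cC\cap-\cC$. The neutral component $Z$ of
the group of $G$-equivariant automorphisms of $X$ is a torus, whose
one-parameter subgroups span $\cC_0$. We call the log Mabuchi functional
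\emph{coercive} if there are $\epsilon,C>0$ such that
\[
\Mab_\Theta(\phi)\geq\epsilon\inf_{g\in Z}J(g\cdot\phi)-C
\]
for all $K$-invariant Kähler potentials $\phi$ in $c_1(L)$.

Let $\Delta$ be the moment polytope of $L$, let $\Phi_X$ be the set of
positive roots that are not orthogonal to $\Delta$, and let $\kappa$ be their
sum. Let $\mu$ be the Duistermaat-Heckman probability measure on $\Delta$ and
$\sigma$ the corresponding boundary measure (see Section~\ref{sec_sph}). For a
facet $F$, put $c_F=c_Y$ if $F$ is the moment polytope of a $G$-stable prime
divisor $Y$, and $c_F=0$ otherwise. The functional
\[
\cF_\Theta(f)=\sum_F(1-c_F)\int_Ff\,d\sigma+\int_\Delta f(q)
\Big(\sum_{\alpha\in\Phi_X}\frac{\kappa(\alpha^\vee)}{q(\alpha^\vee)}
-\bar S_\Theta\Big)d\mu(q)
\]
vanishes on constants. Its value on an affine function of slope $\xi$ is
therefore $\langle\xi,b_\Theta\rangle$ for some $b_\Theta\in\cM_\R$. The
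\emph{barycenter condition} is that $b_\Theta$ lies in the relative interior
of the dual cone $\cC^\vee$. If $L=-K_\Theta$, then $b_\Theta=\bary(L)-\kappa$,
where $\bary(L)$ is the barycenter of $\mu$. If $X$ is horospherical, the
condition says that the log Futaki invariant vanishes.

We measure a real class $E$ by the norm
$\|E\|_L=\inf\{\epsilon\geq0;\ \epsilon L\pm E\text{ are nef}\}$.

\begin{thma}
Assume that one of the following holds.
\begin{enumerate}
\item[(i)] There is $s>0$ such that $-K_\Theta-sL$ is big and
\[
(n+1)s+n\Big(\frac{\vol(-K_\Theta-sL)}{L^n}\Big)^{1/n}>\bar S_\Theta .
\]
\item[(ii)] $\|K_\Theta+L\|_L<1/\sqrt{n+1}$.
\end{enumerate}
Then $\Mab_\Theta$ is coercive if and only if the barycenter condition holds.
For $\Theta=0$, this is equivalent to the existence of a cscK metric in
$c_1(L)$.
\end{thma}

In (ii) one may of course replace $L$ by a positive multiple. On a toric
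manifold, the positivity hypotheses of \cite{ZZ08,DelHoro,Del23} force
$-(n+1)K_\Theta-\bar S_\Theta L$ to be effective. Up to a boundary case, this
is condition (i) without its volume term. It can fail as soon as
$\|K_\Theta+L\|_L>2/n$ (Remark~\ref{rem_regimes}). The radius in (ii), on the
other hand, has the correct order of magnitude.

\begin{thmb}\mbox{}
\begin{enumerate}
\item For every $n\geq20$ there is a toric triple $(X,\Theta,L)$ as above with
$\|K_\Theta+L\|_L<3/\sqrt{n+1}$, such that the barycenter condition holds and
$\Mab_\Theta$ is not bounded from below.
\item There is a constant $C$ such that, for arbitrarily large $n$, some toric
Fano $n$-manifold $X$ carries a Kähler class $L$ with
$\|K_X+L\|_L\leq C/\sqrt n$ which has vanishing Futaki invariant and contains
no cscK metric.
\end{enumerate}
\end{thmb}

We do not know the best constant between $1$ and $3$. The classes in (2) may
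be irrational, but for toric manifolds without boundary Theorem~A holds for
these classes too (Remark~\ref{rem_real}).

The volume term can also be inserted in the pointwise criteria of Delcroix.
Every facet $F$ with $\sigma(F)>0$ is cut out by a $B$-stable prime divisor.
For a linearized line bundle $E$, the order of a $B$-semi-invariant section
along this divisor is an affine function $\ell^E_F$ of its weight.

\begin{thmc}
Let $N$ be a linearized $\R$-line bundle which is big or trivial. Let $\chi$
be a point of the affine span of $\Delta$, and let $\Lambda$ be a positive
function which is constant on the open cones of a finite complete fan with
vertex $\chi$. Assume that
$\Lambda\,\ell^L_F(\chi)+\ell^N_F(\bary(N))\leq1-c_F$ holds $\sigma$-almost
everywhere on each facet $F$, and that
\[
(n+1)\Lambda(q)-\bar S_\Theta+n\Big(\frac{\vol(N)}{L^n}\Big)^{1/n}
+\sum_{\alpha\in\Phi_X}
\frac{(\kappa-\bary(N)-\Lambda(q)\chi)(\alpha^\vee)}{q(\alpha^\vee)}
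\]
is non-negative on $\Delta$ and not almost everywhere zero. Then
$\Mab_\Theta$ is coercive if and only if the barycenter condition holds.
\end{thmc}

The criterion of \cite{Del23} corresponds to $N$ trivial and $\Theta=0$. The
comparison with \cite[Theorem~D]{DelHoro} is made in Remark~\ref{rem_compare}.
We need none of the standing assumptions of that theorem, namely (T), (R) and
the conditions on the line bundle.

The inequality behind Theorem~A does not depend on a group action. For a
valuation $v$, let $\beta(v)$ be the invariant of Dervan and Legendre
\cite{DL23}, normalized as in \cite{BJ23} and recalled in
Section~\ref{sec_general}. The next result extends the Fujita-Li valuative
criterion from the anticanonical class to the whole range of Theorem~A.

\begin{thmd}
Let $(X,L)$ be any polarized manifold satisfying \emph{(i)} or \emph{(ii)}
with $\Theta=0$. Then $c_1(L)$ contains a cscK metric if and only if
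$\beta(v)\geq0$ for every valuation $v$ of finite log discrepancy, with
equality only when $v$ is induced by a real one-parameter subgroup of a torus
of $\mathrm{Aut}(X,L)$.
\end{thmd}

The earlier criteria rest on an integration by parts against a radial vector
field, a device of Donaldson \cite{Don02} and Zhou and Zhu \cite{ZZ08}. We add
to this field a map transporting the moment polytope of $L$ to that of $N$.
Bounding the divergence of such a map by the arithmetic-geometric mean
inequality is the classical argument of Knothe, Gromov and McCann for the
Brunn-Minkowski and isoperimetric inequalities (see \cite{Vil03,CNV04}).
Inequalities of this type for integrals of concave functions appear in work of
H.~Chen \cite{Che16}. Two further steps are needed here. The transport is made
to factor through the differential of the convex function being tested, which
gives the remaining term a sign. The resulting estimate is then read as a
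differential inequality on the ample cone. The passage from the polytope to
the Mabuchi functional follows Berman, Boucksom and Jonsson \cite{BBJ21},
C.~Li \cite{Li22}, and Odaka's appendix to \cite{Del23}.

Section~\ref{sec_sph} collects the facts that we use on spherical varieties.
The transport inequality and its consequences are proved in
Section~\ref{sec_transport}. Theorems~A and~C are proved in
Section~\ref{sec_mabuchi}, Theorem~B in Section~\ref{sec_examples} and
Theorem~D in Section~\ref{sec_general}.

\section{Polarized spherical manifolds}
\label{sec_sph}

In this section we place $\cF_\Theta$ in a family of functionals depending
linearly on a line bundle, and we recall its meaning for test configurations.
Line bundles are written additively. Sums over $\alpha$ run over $\Phi_X$.

\subsection{Moment polytopes}

Let $r$ be the rank of $\cM$, so that $n=r+|\Phi_X|$. A $B$-stable prime
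divisor $D$ defines an element $\rho(D)$ of the dual lattice. If $s$ is a
$B$-semi-invariant rational section of weight $\lambda$ of a linearized line
bundle $E$, set
\[
\Af_E=\lambda+\cM_\R,\qquad
\ell^E_D(\lambda+m)=\mathrm{ord}_D(s)+\langle\rho(D),m\rangle .
\]
These do not depend on $s$. They extend to linearized $\R$-line bundles in
such a way that $\ell_D^E(y)$ is linear in the pair $(E,y)$, where
$y\in\Af_E$.

Let $P(q)=\prod_\alpha q(\alpha^\vee)/\varpi(\alpha^\vee)$, where $\varpi$ is
half the sum of the positive roots, and let $dq$ be the Lebesgue measure
normalized by $\cM$. By Brion's description of spaces of sections
\cite{Bri89}, the moment polytope of a big class $E$ is
$\Delta_E=\{y\in\Af_E;\ \ell^E_D(y)\geq0\text{ for all }D\}$, it lies in the
dominant chamber, and
\[
\vol(E)=n!\int_{\Delta_E}P\,dq .
\]
We denote by $\mu_E$ the probability measure on $\Delta_E$ proportional to
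$P\,dq$, and by $\bary(E)$ its barycenter. For the trivial line bundle we take
$\mu_E=\delta_0$.

Let $L$ be an ample linearized $\R$-line bundle, $\Delta=\Delta_L$ and
$\mu=\mu_L$. On a facet, $\sigma$ is $P/\int_\Delta P\,dq$ times the Lebesgue
measure normalized by the lattice. We call a facet \emph{essential} if $P$
does not vanish identically on it.

\begin{lem}\label{lem_facets}
If $\ell_D^L$ cuts out an essential facet $F$, then $\rho(D)$ is primitive and
$\ell_D^{-K_\Theta}(\kappa)=1-c_F$.
\end{lem}

\begin{proof}
We use Luna's types of colors \cite[Section~30]{Tim11}. If $D$ is a color of
type $a'$ or $b$, moved by the simple root $\alpha\in\Phi_X$, then
$\ell^L_D(q)$ is proportional to $q(\alpha^\vee)$, so $F$ is not essential. If
$D$ has type $a$, then $\langle\rho(D),\alpha\rangle=1$ for a spherical root
$\alpha\in\cM$. In that case $\rho(D)$ is primitive and lies outside the
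valuation cone. If $D$ is $G$-stable, then $\rho(D)$ is a primitive vector of
the valuation cone, and it determines $D$. In both cases the coefficient of
$D$ in $\Theta$ is therefore $c_F$. Finally $-K_X$ has a section of weight
$\kappa$ which vanishes to order one along $G$-stable divisors and colors of
type $a$ \cite{Bri97}.
\end{proof}

For each essential facet we fix such a divisor $D$ and write
$\ell^E_F=\ell_D^E$. Sums over $F$ run over the essential facets.

\subsection{Linear functionals}

For $y\in\Af_E$ define
\[
\cF_{E,y}(f)=\sum_F\ell^E_F(y)\int_Ff\,d\sigma+\int_\Delta f
\Big(\sum_\alpha\frac{y(\alpha^\vee)}{q(\alpha^\vee)}-S_E\Big)d\mu ,
\]
where $S_E$ is the number for which $\cF_{E,y}(1)=0$. For a smooth map
$T:\Delta\to\Af_E$ set
\[
\Div T(q)=\mathrm{tr}(d_qT)+\sum_\alpha\frac{T(q)(\alpha^\vee)}{q(\alpha^\vee)} .
\]
The divergence theorem for the vector field $fP\,(T-y)$ gives
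\begin{equation}\label{eq_div}
\cF_{E,y}(f)=\int df(T-y)\,d\mu+\int f\,(\Div T-S_E)\,d\mu
+\sum_F\int_Ff\,\ell^E_F(T)\,d\sigma .
\end{equation}
Taking $T$ constant shows that $S_E$ does not depend on $y$, and gives the
first formula below. Taking $E=L$ and $T=\mathrm{id}$ gives $S_L=n$ and the
second one:
\begin{equation}\label{eq_base}
\cF_{E,y+m}(f)=\cF_{E,y}(f)-\int df(m)\,d\mu,\qquad
\cF_{L,\chi}(f)=\int d_qf(q-\chi)\,d\mu .
\end{equation}
Let $b_{E,y}\in\cM_\R$ be the vector which represents $\cF_{E,y}$ on affine
functions. We check after Lemma~\ref{lem_transport} that
$S_E=nE\cdot L^{n-1}/L^n$. By Lemma~\ref{lem_facets} we then have
$\cF_\Theta=\cF_{-K_\Theta,\kappa}$.

\subsection{Test configurations}

Assume here that $L$ is rational. Let $\mathcal P$ be the set of rational
piecewise affine convex functions on $\Delta$ with slopes in $\cC$. By
\cite[Section~4]{Del23}, the $G$-equivariant normal ample test configurations
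correspond to the functions $f\in\mathcal P$. In the associated filtration,
the summand of highest weight $kq$ of $H^0(X,kL)$ has weight
$\lfloor-kf(q)\rfloor$. Let $\varphi_f$ be the corresponding non-Archimedean
potential, and let $v_\xi$ be the $G$-invariant valuation given by $-\xi$, for
$\xi\in\cC$. With the normalizations of \cite{BHJ17},
\begin{equation}\label{eq_na}
\mathrm E^{\NA}(\varphi_f)=-\int f\,d\mu,\qquad
\MA(\varphi_f)=(v_{df})_*\mu,\qquad
\Mab^{\NA}_\Theta(\varphi_f)=\cF_\Theta(f).
\end{equation}
The second formula says that the components of the central fiber correspond to
the domains of linearity of $f$, with degrees proportional to their measures.
The first formula, and the third for $\Theta=0$, are computed in
\cite[Section~5]{Del23}. There $2\varpi$ appears in place of $\kappa$. This
makes no difference, since the reflections in the roots orthogonal to $\Delta$
permute $\Phi_X$.

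To include $\Theta$, let $Y$ be a $G$-stable prime divisor. For large $k$,
$H^0(Y,kL)$ consists of the summands of $H^0(X,kL)$ with $\ell^L_Y(q)=0$. Its
dimension grows like $k^{n-1}$, so by Weyl's formula this face $F$ is an
essential facet and $nY\cdot L^{n-1}/L^n=\sigma(F)$. The restriction of
$\varphi_f$ to $Y$ has energy $-\int_Ff\,d\sigma/\sigma(F)$. The contribution
of $c_YY$ to $\Mab_\Theta^{\NA}$ is thus
$c_Y(\sigma(F)\int f\,d\mu-\int_Ff\,d\sigma)$, as claimed.

On a smooth toroidal model of $X$, the $v_\xi$ are the monomial valuations
along the boundary. Hence $\xi\mapsto v_\xi$ is a continuous map to the
Berkovich space $X^{\mathrm{an}}$, and the log discrepancy
$A_{X,\Theta}(v_\xi)$ is a continuous piecewise linear function of $\xi$,
positive for $\xi\neq0$.

\section{Transport between moment polytopes}
\label{sec_transport}

In this section $L$ is an ample linearized $\R$-line bundle, and the slopes of
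convex functions are unrestricted. Let $N$ be big or trivial, and set
$\gamma(N)=(\vol(N)/L^n)^{1/n}$. For a compactly supported probability measure
$\nu$ on $\cM_\R^*$ define
\[
W_N(\nu)=\max_\pi\int\langle\xi,y-\bary(N)\rangle\,d\pi(\xi,y),
\]
where $\pi$ runs over the couplings of $\nu$ and $\mu_N$. The product coupling
shows that $W_N(\nu)\geq0$. A coupling carried by the subdifferential of a
convex function achieves the maximum.

\subsection{A transport adapted to a convex function}

\begin{lem}\label{lem_transport}
Let $f$ be a smooth function on $\Af_L$ with positive definite Hessian, and
let $\nu=(df)_*\mu$. There is a measurable map $T:\Delta\to\Af_N$ with
$T_*\mu=\mu_N$ and $\int df(T-\bary(N))\,d\mu=W_N(\nu)$, such that every
smooth function $h\geq0$ on $\Delta$ satisfies
\[
\cF_{N,\bary(N)}(h)\geq\int dh(T-\bary(N))\,d\mu
+(n\gamma(N)-S_N)\int h\,d\mu .
\]
\end{lem}

\begin{proof}
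If $N$ is trivial, take $T=0$. Assume that $N$ is big. The map $df$ is a
diffeomorphism onto its image, so $\nu$ is absolutely continuous. Brenier's
theorem \cite[Theorem~2.12]{Vil03} provides a convex function $g$ on
$\cM^*_\R$, with slopes in $\Delta_N-\bary(N)$, such that $\bary(N)+dg$ sends
$\nu$ to $\mu_N$. The map
\[
T=\bary(N)+dg\circ df
\]
has the first two properties.

Define $dT=d^2g\circ d^2f$ almost everywhere, using the Aleksandrov Hessian of
$g$. Its $r$ eigenvalues are real and non-negative, because it is the product
of a semipositive and a positive symmetric matrix. McCann's change of
variables formula \cite[Theorem~4.8]{Vil03} gives, almost everywhere,
\[
\det(d_qT)\prod_\alpha\frac{T(q)(\alpha^\vee)}{q(\alpha^\vee)}=\gamma(N)^n .
\]
The left side is a product of $r+|\Phi_X|=n$ non-negative numbers whose sum is
$\Div T$. Hence $\Div T\geq n\gamma(N)$.

Let $g_k$ be mollifications of $g$, and let $T_k=\bary(N)+dg_k\circ df$. These
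maps are smooth and take values in $\Delta_N$. Thus $\ell_F^N(T_k)\geq0$ and
$\Div T_k\geq0$. Moreover $T_k\to T$ and $\Div T_k\to\Div T$ almost
everywhere. Apply \eqref{eq_div} to $h$ and $T_k$, drop the boundary term, and
pass to the limit by dominated convergence and Fatou's lemma.
\end{proof}

With $h=1$ we get $S_N\geq n\gamma(N)$, with equality for $N=L$. The linear
form $E\mapsto S_E$ is therefore the differential of $n\gamma$ at $L$, that
is, $S_E=nE\cdot L^{n-1}/L^n$. We denote the defect in the Khovanskii-Teissier
inequality by
\[
\delta_L(N)=n\frac{N\cdot L^{n-1}}{L^n}
-n\Big(\frac{\vol(N)}{L^n}\Big)^{1/n}\geq0 .
\]

\subsection{The main inequality}

Let $E$ be a linearized $\R$-line bundle and $y\in\Af_E$. Let $N$, $\chi$ and
$\Lambda$ be as in the first two sentences of Theorem~C. We assume that
\begin{equation}\label{eq_adm}
\Lambda\,\ell_F^L(\chi)+\ell^N_F(\bary(N))\leq\ell_F^E(y)
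\end{equation}
almost everywhere on each essential facet, and we set
\begin{equation}\label{eq_H}
H(q)=(n+1)\Lambda(q)-S_E+n\gamma(N)+\sum_\alpha
\frac{(y-\bary(N)-\Lambda(q)\chi)(\alpha^\vee)}{q(\alpha^\vee)} .
\end{equation}
Let $\bar\Lambda=\int\Lambda\,d\mu$ and $\mu_\Lambda=\Lambda\mu/\bar\Lambda$.
For a Lipschitz convex function $f$ on $\Delta$, consider the average of its
tangent planes,
\[
a_f(z)=\int\big(f(q)+d_qf(z-q)\big)\,d\mu_\Lambda(q).
\]
This affine function has slope $\bar\xi=\int df\,d\mu_\Lambda$, and
$a_f\leq f$.

\begin{prop}\label{prop_main}
For every Lipschitz convex function $f$ on $\Delta$,
\[
\cF_{E,y}(f)\geq\langle\bar\xi,b_{E,y}\rangle+W_N((df)_*\mu)
+\int H\,(f-a_f)\,d\mu .
\]
\end{prop}

\begin{proof}
Both sides are continuous when $f$ converges uniformly and $df$ converges in
$L^1(\mu)$. After extending $f$ to $\Af_L$, mollifying and adding a small
quadratic form, we may assume that $f$ is as in Lemma~\ref{lem_transport}. Let
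$T$ be the map given by that lemma, and let $h=f-a_f\geq0$.

The vector field $\Lambda hP\,(q-\chi)$ is tangent to the walls of the fan.
The divergence theorem on each piece of $\Delta$ yields
\[
\sum_F\ell^L_F(\chi)\int_F\Lambda h\,d\sigma=\int\Lambda\Big(d_qh(q-\chi)
+nh-h\sum_\alpha\frac{\chi(\alpha^\vee)}{q(\alpha^\vee)}\Big)d\mu .
\]
We bound the boundary term of $\cF_{E,y}(h)$ from below by \eqref{eq_adm}, and
then apply this identity and Lemma~\ref{lem_transport}. The result is
\[
\cF_{E,y}(h)\geq\int\Lambda\big(d_qh(q-\chi)-h\big)d\mu
+\int dh(T-\bary(N))\,d\mu+\int Hh\,d\mu .
\]
The first integral equals $-\bar\Lambda\,a_h(\chi)$, and $a_h=a_f-a_f=0$. The
second equals $W_N((df)_*\mu)$, because $T-\bary(N)$ has mean zero. It remains
to add $\cF_{E,y}(a_f)=\langle\bar\xi,b_{E,y}\rangle$.
\end{proof}

When $\Lambda$ is constant we have $\bar\xi=\int df\,d\mu$. For this value of
$\bar\xi$, set
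\[
D_L(E)=\cF_{E,y}(f)-\langle\bar\xi,b_{E,y}\rangle .
\]
By \eqref{eq_base} this does not depend on $y$. It does not depend on the
linearization either, since characters of $G$ vanish on coroots. So $D_L$ is a
linear form on $N^1(X)=\mathrm{Pic}(X)\otimes\R$. With $\nu=(df)_*\mu$,
formula \eqref{eq_base} also gives
\begin{equation}\label{eq_DL}
D_L(L)=\int d_qf(q-\bary(L))\,d\mu=W_L(\nu)=\int(f-a_f)\,d\mu .
\end{equation}

\begin{cor}\label{cor_support}
For every big class $N$, we have $W_N(\nu)\leq D_L(N)+\delta_L(N)W_L(\nu)$.
\end{cor}

\begin{proof}
Let $s>\delta_L(N)$. Apply Proposition~\ref{prop_main} with $E=N+sL$,
$\Lambda=s$, any $\chi$, and $y=\bary(N)+s\chi$. Then \eqref{eq_adm} is an
equality and $H=s-\delta_L(N)>0$. Hence $D_L(N)+sW_L(\nu)\geq W_N(\nu)$, and
we let $s$ decrease to $\delta_L(N)$.
\end{proof}

\subsection{Varying the polarization}

We now fix $\nu$ and let the ample class vary. By Brenier's theorem, for each
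ample class $L_1$ there is a Lipschitz convex function on $\Delta_{L_1}$ whose
differential sends $\mu_{L_1}$ to $\nu$. By \eqref{eq_DL} and
Corollary~\ref{cor_support}, the function $w(N)=W_N(\nu)$ therefore satisfies
the hypotheses of the next proposition, in which $X$ can be any projective
manifold.

\begin{prop}\label{prop_ode}
Let $w\geq0$ be a function on the big cone which is continuous on the ample
cone. Assume that for each ample class $L_1$ we are given a linear form
$D_{L_1}$ on $N^1(X)$ such that $D_{L_1}(L_1)=w(L_1)$ and
\begin{equation}\label{eq_support}
w(N)\leq D_{L_1}(N)+\delta_{L_1}(N)\,w(L_1)\qquad\text{for all big }N .
\end{equation}
If $L$ satisfies \emph{(i)} or \emph{(ii)}, then
$D_L(-K_\Theta)\geq\epsilon_0\,w(L)$, where $\epsilon_0>0$ depends only on
$(X,\Theta,L)$.
\end{prop}

\begin{proof}
In case (i), put $N=-K_\Theta-sL$. Then
$D_L(-K_\Theta)\geq(s-\delta_L(N))w(L)$, and
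$s-\delta_L(N)=(n+1)s+n\gamma(N)-\bar S_\Theta$ is positive.

In case (ii), let $k=\sqrt{n+1}$ and choose $\epsilon$ with
$\|K_\Theta+L\|_L<\epsilon<1/k$. The classes
$L^\pm=\frac12\big(L\mp\epsilon^{-1}(K_\Theta+L)\big)$ are nef, and
\[
L=L^++L^-,\qquad-K_\Theta=L+\epsilon(L^+-L^-).
\]
For $t\in\R$ consider the ample class $L(t)=e^tL^++e^{-t}L^-$, and set
$u(t)=w(L(t))$. By \eqref{eq_support}, the smooth function
\[
\psi_\tau(t)=D_{L(\tau)}(L(t))+\delta_{L(\tau)}(L(t))\,u(\tau)
\]
satisfies $\psi_\tau\geq u$, with equality at $t=\tau$.

The volume $L(t)^n$ is a sum of exponentials with non-negative coefficients.
It is thus log-convex, and its $n$-th root is convex. Since $L''(t)=L(t)$, we
obtain
\[
\psi_\tau''(\tau)\leq u(\tau)+n\,u(\tau)=k^2u(\tau).
\]
We claim that $u(t)\geq u(0)e^{-kt}$ for $t\geq0$. The difference of the two
sides vanishes at $0$, and its lower limit at infinity is non-negative. If the
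claim failed, the difference would have a negative minimum at some $\tau>0$.
Then $\psi_\tau-u(0)e^{-kt}$ would have a local minimum at $\tau$, so that
$\psi_\tau''(\tau)\geq k^2u(0)e^{-k\tau}>k^2u(\tau)$. This contradiction
proves the claim.

It follows that $\psi_0'(0)\geq-ku(0)$. As $\delta_L$ has a minimum at $L$, we
have $\psi_0'(0)=D_L(L^+-L^-)$. Hence
$D_L(-K_\Theta)\geq(1-k\epsilon)\,w(L)$.
\end{proof}

\section{Mabuchi functional and coercivity criteria}
\label{sec_mabuchi}

We return to a rational polarization $L$. We first reduce coercivity to an
inequality on the polytope, and then derive this inequality from
Section~\ref{sec_transport}.

\subsection{Reduction to the polytope}

Fix a Euclidean norm on $\cM_\R^*$, and consider the following property: there
is $\epsilon>0$ such that
\begin{equation}\label{eq_U}
\cF_\Theta(f)\geq\epsilon\inf_{\xi\in\cC_0}\int|df-\xi|\,d\mu
\qquad\text{for all }f\in\mathcal P .
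\end{equation}
Every convex function $h$ on $\Delta$ satisfies
\begin{equation}\label{eq_J}
\int(h-\min h)\,d\mu\leq\mathrm{diam}(\Delta)\int|dh|\,d\mu .
\end{equation}
For $\Theta=0$, property \eqref{eq_U} thus implies $G$-uniform K-stability,
which in turn implies the barycenter condition \cite[Theorem~1.1]{Del23}. By
Odaka's appendix to \cite{Del23}, $G$-uniform K-stability is equivalent to the
existence of a cscK metric. The purpose of the next proposition is to allow a
boundary.

\begin{prop}\label{prop_coercive}
If $\Mab_\Theta$ is coercive, then the barycenter condition holds. If
\eqref{eq_U} holds, then $\Mab_\Theta$ is coercive.
\end{prop}

\begin{proof}
Assume that $\Mab_\Theta$ is coercive. We take slopes along the smooth
$K$-invariant ray of a test configuration, using \cite{BHJ19} for
$\Mab_\Theta$ and \cite{His16} for $\inf_gJ(g\,\cdot)$. By \eqref{eq_na},
\[
\cF_\Theta(f)\geq\epsilon\inf_{\xi\in\cC_0}
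\int\big(f-\xi-\min(f-\xi)\big)d\mu\qquad\text{for }f\in\mathcal P .
\]
For affine $f$ this gives
$\langle\xi,b_\Theta\rangle\geq\epsilon'\dist(\xi,\cC_0)$ on $\cC$, which is
the barycenter condition.

Assume now that \eqref{eq_U} holds and that $\Mab_\Theta$ is not coercive.

\smallskip
\textbf{Step 1: a destabilizing ray.}
Choose a reference metric invariant under $K$ and under the maximal compact
subgroup of $Z$. Normalize potentials by $\mathrm E=0$, and let
$\Mab_\Theta(0)=0$. Put $d_Z(\phi)=\inf_{g\in Z}d_1(0,g\cdot\phi)$. Applying
\eqref{eq_U} to slopes $\pm\xi\in\cC_0$ shows that the log Futaki invariant
vanishes on $Z$, so $\Mab_\Theta$ is $Z$-invariant. The functionals $J$ and
$d_1(0,\cdot)$ are comparable up to constants \cite{DR17}. We thus find
$K$-invariant potentials $\phi^j$ with
\[
\Mab_\Theta(\phi^j)\leq d_Z(\phi^j)/j-j,\qquad d_1(0,\phi^j)\leq d_Z(\phi^j)+1 .
\]
The functional $\Mab_\Theta$ extends to a lower semicontinuous and
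geodesically convex functional on $\mathcal E^1$, and its sublevel sets meet
closed balls in compact sets \cite{BDL17,BBEGZ19}. Hence
$d_1(0,\phi^j)\to\infty$, and the unit speed segments from $0$ to $\phi^j$
subconverge to a $K$-invariant geodesic ray $(\phi_t)$ such that
\begin{equation}\label{eq_ray}
\Mab_\Theta(\phi_t)\leq0,\qquad d_Z(\phi_t)\geq t-1 .
\end{equation}

\smallskip
\textbf{Step 2: its non-Archimedean limit.}
By the Chen-Tian formula, $\Mab_\Theta(\phi_t)$ is the sum of energy terms,
which are $O(t)$, and of the entropy $\Ent_\Theta(\phi_t)$ of $\MA(\phi_t)$
relative to a measure $m_\Theta$ with poles along $\Theta$. The density of
$m_\Theta$ lies in $L^p$ for some $p>1$, so the ordinary entropy is at most
$C\Ent_\Theta+C$. The ordinary Mabuchi slope of the ray is therefore finite.
By \cite[Theorems~1.1 and~1.2]{Li22}, the ray is the maximal ray of a
non-Archimedean potential $\varphi$ of finite energy, and the slopes of the
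energy terms are their non-Archimedean values at $\varphi$.

The entropy is treated as in \cite[Theorem~1.7]{Li22}. Let $g$ be the function
on $X^{\mathrm{an}}$ defined by a vertical $\Q$-divisor on a smooth test
configuration, and let $g_t$ be the functions on $X$ given by a Green function
of this divisor. By Jensen's inequality,
\[
\Ent_\Theta(\phi_t)\geq\int g_t\,\MA(\phi_t)-\ln\int e^{g_t}dm_\Theta .
\]
The first term has slope $\int g\,\MA(\varphi)$, by the slope formula for
mixed energies along maximal rays \cite[Section~4]{Li22}. The logarithm has
slope $\sup(g-A_{X,\Theta})$, by the computation on a log resolution in
\cite[Sections~3 and~4]{BHJ19}. The functions $g$ are dense in
$C^0(X^{\mathrm{an}})$, and $A_{X,\Theta}$ is lower semicontinuous. The slope
of the entropy is thus at least $\int A_{X,\Theta}\,\MA(\varphi)$. With
\eqref{eq_ray} we get $\Mab^{\NA}_\Theta(\varphi)\leq0$.

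\smallskip
\textbf{Step 3: approximation on the polytope.}
The potential $\varphi$ is the decreasing limit of test configurations defined
by multiplier ideals of the ray \cite[Sections~5 and~6]{BBJ21}. These ideals
are $K$-invariant, hence $G$-invariant. So $\varphi=\lim\varphi_{f_j}$ for an
increasing sequence $f_j\in\mathcal P$, whose integrals are bounded by
\eqref{eq_na}. The limit $f$ is integrable and convex, and $df_j\to df$ almost
everywhere. Hence $\MA(\varphi)=(v_{df})_*\mu$. This measure has finite
entropy, so $df\in L^1(\mu)$.

There are $h_k\in\mathcal P$ such that $h_k\to f$ and $dh_k\to df$ in
$L^1(\mu)$. Indeed, let $f^R$ be the supremum of the affine minorants of $f$
with slope in $\cC$ and of norm at most $R$. Almost everywhere we have
$|df^R|\leq|df|$, and $f^R=f$ and $df^R=df$ where $|df|\leq R$. Dominated
convergence applies as $R\to\infty$. Each $f^R$ is in turn a uniform limit of
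elements of $\mathcal P$ with bounded slopes.

For $h,h'\in\mathcal P$, comparing with $\max(h,h')$ gives
$d_1(\varphi_h,\varphi_{h'})\leq\int|h-h'|\,d\mu$. Therefore
$\varphi_{h_k}\to\varphi$ for $d_1$, and the energy terms converge. The
entropies converge too, since $A_{X,\Theta}(v_\xi)$ is Lipschitz in $\xi$.
Thus $\cF_\Theta(h_k)\to\Mab^{\NA}_\Theta(\varphi)\leq0$.

By \eqref{eq_U} and \eqref{eq_J}, there are affine functions
$a_k\in\mathcal P$ with slopes in $\cC_0$ such that
$\int|h_k-a_k|\,d\mu\to0$. Since $\int f\,d\mu=-\mathrm E^{\NA}(\varphi)=0$,
we may take them of mean zero. The maximal ray of $\varphi_{a_k}$ then lies in
the orbit $Z\cdot0$. The distance between two maximal rays has slope equal to
the $d_1$-distance between their non-Archimedean potentials
\cite{BBJ21,Reb23}. As $\varphi_{a_k}\to\varphi$, we get $d_Z(\phi_t)=o(t)$,
contrary to \eqref{eq_ray}.
\end{proof}

\subsection{Proof of the criteria}

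\begin{lem}\label{lem_ball}
Let $U$ be a closed ball in the interior of $\Delta$. There is a constant $C$,
depending on $U$ and $\Lambda$, such that every Lipschitz convex function $f$
satisfies
\[
\int|df-\bar\xi|\,d\mu\leq C\int_U(f-a_f)\,d\mu .
\]
\end{lem}

\begin{proof}
Consider the orthogonal projection of $L^2(U,dz)$ onto affine functions, and
let $\xi_0$ be the slope of the projection of $f$. The function
$h_q(z)=f(z)-f(q)-d_qf(z-q)$ is non-negative, and its projection has slope
$\xi_0-d_qf$. Hence $|d_qf-\xi_0|\leq C\int_Uh_q\,dz$. Integrating in $q$
gives $\int|df-\xi_0|\,d\mu_\Lambda\leq C\int_U(f-a_f)\,dz$. The same bound
follows for $|\bar\xi-\xi_0|$. Finally $\mu_\Lambda$ is comparable to $\mu$,
and so is $dz$ on $U$.
\end{proof}

\begin{proof}[Proof of Theorem A]
It is enough to deduce \eqref{eq_U} from the barycenter condition. Let
$f\in\mathcal P$, and take $\Lambda$ constant. By Proposition~\ref{prop_ode}
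and \eqref{eq_DL},
\[
\cF_\Theta(f)=\langle\bar\xi,b_\Theta\rangle+D_L(-K_\Theta)
\geq\langle\bar\xi,b_\Theta\rangle+\epsilon_0\int(f-a_f)\,d\mu .
\]
Since $\bar\xi\in\cC$, the first term is at least a fixed positive multiple of
$\dist(\bar\xi,\cC_0)$. The second controls $\int|df-\bar\xi|\,d\mu$ by
Lemma~\ref{lem_ball}.
\end{proof}

Theorem~C follows from Proposition~\ref{prop_coercive} and the case $y=\kappa$
of the next statement.

\begin{thm}\label{thm_pointwise}
Let $E=-K_\Theta$, and let $y$, $N$, $\chi$, $\Lambda$ satisfy \eqref{eq_adm}.
Assume that the function $H$ of \eqref{eq_H} is non-negative and not almost
everywhere zero. Assume also that the finitely many values of
\[
b(q)=\frac{\Lambda(q)}{\bar\Lambda}(b_\Theta+\kappa-y)-(\kappa-y)
\]
lie in the relative interior of $\cC^\vee$. Then $\Mab_\Theta$ is coercive.
\end{thm}

\begin{proof}
By \eqref{eq_base} we have $b_{E,y}=b_\Theta+\kappa-y$. For $f\in\mathcal P$,
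Proposition~\ref{prop_main} gives
\[
\cF_\Theta(f)=\cF_{E,y}(f)-\int df(\kappa-y)\,d\mu
\geq\int\langle d_qf,b(q)\rangle\,d\mu+\int H\,(f-a_f)\,d\mu .
\]
The first integral controls $\int\dist(df,\cC_0)\,d\mu$. The function $H$ is
piecewise continuous, so it has a positive lower bound on some ball. By
Lemma~\ref{lem_ball}, the second integral controls $\int|df-\bar\xi|\,d\mu$.
Together they control $\dist(\bar\xi,\cC_0)$, and \eqref{eq_U} follows.
\end{proof}

\begin{rem}\label{rem_compare}
Take $N$ trivial and equality in \eqref{eq_adm}. Then
$\bar\Lambda=\int H\,d\mu$ and $b_{E,y}=\int(q-\chi)H\,d\mu$. For $y=\kappa$
and $\Theta=0$, we find the hypotheses of \cite[Theorem~1.2]{Del23}.

In the setting of \cite{DelHoro}, let $\chi$ be the isotropy character, center
the cones at $\chi$, and take $y=\chi^{ac}$. Then $\Lambda$ takes the values
$\Lambda_Y$, which we suppose positive, $H$ is the function $F_{\mathcal L}$,
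and $\kappa-y=2\rho_H$. With the normalization used there, the values of $b$
are the vectors $\Lambda_Y(\mathrm{bar}-\chi)-2\rho_H$ that occur in the proof
of \cite[Theorem~D]{DelHoro}. The statement of that theorem tests only the
smallest $\Lambda_Y$. This is equivalent when $\rho_H\in\cC^\vee$, for
instance for symmetric varieties.
\end{rem}

\begin{rem}\label{rem_real}
The derivation of \eqref{eq_U} does not use the rationality of $L$ or of $f$.
On a toric manifold with $\Theta=0$, this inequality yields a cscK metric in
an arbitrary Kähler class (see \cite{Jub21}). In that case, under (i) or (ii),
a Kähler class contains a cscK metric if and only if its Futaki invariant
vanishes.
\end{rem}

\section{Optimality of the range}
\label{sec_examples}

This section contains the proof of Theorem~B. We write $\av_\Pi f$ for the
mean of $f$ over a polytope $\Pi$. On a toric manifold with $-K_\Theta$ ample,
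\begin{equation}\label{eq_toric}
\cF_\Theta(f)=\frac{d}{dt}\Big|_{t=0}\av_{\Delta+t\Delta_{-K_\Theta}}f ,
\end{equation}
and the barycenter condition is $b_\Theta=0$.

\subsection{Toric pairs}
\label{subsec_pairs}

Assume first that $n=2k+2$. Use coordinates
$(x_1,x',x'')\in\R\times\R^{k+1}\times\R^k$, and write $|\cdot|$ for the
supremum norm. For $0\leq v\leq c$ let
\[
\Pi(v,c)=\{|x_1|+|x'|\leq v,\ |x'|+|x''|\leq c\}=v\,\Pi(1,1)+(c-v)\,\Pi(0,1).
\]
Put $\Pi^-=\Pi(1,1)$ and $\Pi^+=\Pi(0,1)$. For $0<\epsilon<1$ consider
\[
\Delta=\Pi^++\Pi^-=\Pi(1,2),\qquad
\Delta'=(1+\epsilon)\Pi^++(1-\epsilon)\Pi^-=\Pi(1-\epsilon,2).
\]
Integrating over the level sets of $s=|x'|$ gives
\[
u(v):=\av_{\Pi(v,2)}|x_1|
=\frac{\int_0^v(v-s)^2s^k(2-s)^k\,ds}{2\int_0^v(v-s)\,s^k(2-s)^k\,ds}.
\]
Let $I_j=\int_0^1t^j(1-t^2)^k\,dt$. Then $I_1=1/n$, $I_2=I_0/(n+1)$, and
\[
w_n:=\frac{I_0I_2}{I_1^2}=\prod_{j=1}^{k+1}\frac{4j^2}{4j^2-1}<\frac\pi2
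\]
by Wallis' formula. We find $u(1)=\frac12\sqrt{w_n/(n+1)}$ and
$u'(1)=\frac12(2-w_n)$. Since $|x_1|$ is homogeneous of degree one,
\begin{equation}\label{eq_neg}
\frac d{dt}\Big|_{t=0}\av_{\Delta+t\Delta'}|x_1|=u(1)-\epsilon u'(1).
\end{equation}
Now $\sqrt{w_n}/(2-w_n)<\sqrt{2\pi}/(4-\pi)<2.921$. So \eqref{eq_neg} is
negative whenever $\epsilon\sqrt{n+1}\geq2.921$. If $n$ is odd, we multiply
the polytopes $\Pi^\pm$ of dimension $n-1$ by $[-1,1]$, and the derivative is
negative whenever $\epsilon\sqrt n\geq2.921$. For every $n\geq20$ it is
therefore negative for some rational $\epsilon<3/\sqrt{n+1}$.

Choose a regular projective fan, stable under $-\mathrm{id}$, which refines
the normal fan of $\Delta$. Let $X$ be its toric manifold. Add to both
$\Pi^\pm$ a small rational multiple of a centrally symmetric ample polytope of
$X$. The derivative \eqref{eq_neg} is given by integrals over $\Delta$ and its
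facets, so it varies continuously and remains negative. Then shrink all the
polytopes by a rational factor, until the support numbers $h_Y$ of $\Delta'$
lie in $(0,1]$. This does not affect the sign.

Set $\Theta=\sum(1-h_Y)Y$, and let $L$ be the class of $\Delta$. The polytope
of $-K_\Theta$ is $\Delta'$, and $\|K_\Theta+L\|_L\leq\epsilon$. Central
symmetry gives $b_\Theta=0$, while $\cF_\Theta(|x_1|)<0$. By \eqref{eq_na} and
the slope formula of \cite{BHJ19}, $\Mab_\Theta$ is not bounded from below.
This proves part (1) of Theorem~B.

\begin{rem}\label{rem_regimes}
For $\epsilon<1/\sqrt{n+1}$ the same construction gives a coercive functional,
by Theorem~A. Let $n\geq20$ be even. Before the perturbation we have
$\bar S_\Theta=n-\epsilon\sqrt{(n+1)w_n}$. If $-K_\Theta-sL$ is effective,
then comparing widths in the direction $x_1$ gives $s\leq1-\epsilon$. For
$\epsilon>2/n$ we have $\bar S_\Theta>(n+1)(1-\epsilon)$. Hence
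$-(n+1)K_\Theta-\bar S_\Theta L$ is not effective, provided the perturbation
is small, and the earlier toric criteria do not apply.
\end{rem}

\subsection{Fano manifolds}

To remove the boundary, we realize one of the examples above as a slice of a
cube. We then build a toric bundle whose Duistermaat-Heckman measure
concentrates near this slice.

\smallskip
\textbf{Step 1: choice of a class.}
Fix an example from Section~\ref{subsec_pairs}, of dimension $d=20$. Write its
polytope $\Delta'$ as $\{|\langle u_i,x\rangle|\leq1,\ 1\leq i\leq e\}$, with
one rational vector $u_i$ for each pair of opposite facets. The polytopes
$\Pi_y=\{|\langle u_i,x\rangle|\leq y_i\}$ have the same normal fan as
$\Delta'$ for $y$ in an open cone $\Omega\subset\R^e$ containing
$\one=(1,\dots,1)$. The subset $\Omega^-$ where
$\partial_\one\av_{\Pi_y}|x_1|<0$ is a non-empty open cone.

On $\Omega$ the volume of $\Pi_y$ is a homogeneous polynomial. Set
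\[
\theta(y)=\ln\vol(\Pi_y),\qquad\Psi_0(y)=\nabla^2\theta(y)\,\one,\qquad
\Psi=2\nabla\theta+\Psi_0 .
\]
By homogeneity, the differential of $\Psi_0$ at $\one$ is
$-2\nabla^2\theta(\one)$. It is invertible by the Hodge index theorem, since
$y$ is determined by the class of $\Pi_y$. The Jacobian of $\Psi_0$ is a
rational function, so it is non-zero at some point of $\Omega^-$. Near this
point, $\lambda^2\Psi(\lambda y)$ converges to $\Psi_0(y)$ in $C^1$ as
$\lambda\to0$. Thus $\Psi$ maps open subsets of $\Omega^-\cap(0,1)^e$
diffeomorphically onto arbitrarily large balls. We can therefore fix
$y_*\in\Omega^-\cap(0,1)^e$ such that $d\Psi$ is invertible at $y_*$ and
\[
j:=-\Psi(y_*)\in(2\Z)^e .
\]
Let $f$ be a smooth convex function of $x$ which is close to $|x_1|$. We let
$y$ vary in a small closed ball $U$ around $y_*$, on which
$\partial_\one\av_{\Pi_y}f<0$ and $j+\Psi$ vanishes only at $y_*$.

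\smallskip
\textbf{Step 2: a Gaussian weight on a cube.}
On the cube $[-1,1]^{2e}$, with coordinates $z_i^\pm$, put
$t_i=(z_i^++z_i^-)/2$ and $o_i=(z_i^+-z_i^-)/2$ for $i\leq e$. For
$e<a\leq2e-d$, let the $t_a$ be independent integral linear forms in $o$ whose
common kernel is the image of $x\mapsto(\langle u_i,x\rangle)_i$. We regard
$x$ as a linear function of $o$, by means of a left inverse of this map. Put
$\tau=(y-\one,0)$, and extend $j$ by zeros.

The slice $\{t=\tau\}$ of the cube is $\Pi_y$, and nearby slices are simple
polytopes with the same normal fan. Integrals of smooth functions over slices
are thus smooth in $t$ near $\tau$. For $Q>0$, let $\mathbb E$ denote the mean
for the weight $e^{-Q|t-\tau|^2/2}$ on the cube, and set
\[
\cF^Q(h)=\mathbb E[d_zh(z)]+\mathrm{Cov}(h,\langle j-Q\tau,t\rangle)
=\mathbb E[d_zh(z)]+\langle j/Q-\tau,\nabla_\tau\mathbb E[h]\rangle .
\]
As $Q\to\infty$, the Gaussian convolutions of slice integrals converge near
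$\tau$ with all their derivatives. The mean of $d_xf(x)$ over $\Pi_y$ is the
derivative of $\av_{\Pi_y}f$ in the direction $y$. Hence, uniformly on $U$,
\[
\cF^Q(f)\longrightarrow\partial_\one\av_{\Pi_y}f<0 .
\]
Let $\theta_Q(\tau)$ be the logarithm of the total weight. Then
$\mathbb E[t]=\tau+Q^{-1}\nabla\theta_Q$, so that
\[
Q\,\cF^Q(t)=j+\nabla\theta_Q+\nabla^2\theta_Q\,(j/Q-\tau).
\]
Since $\nabla^2\theta(y)\,y=-\nabla\theta(y)$, the first $e$ components
converge to $j+\Psi(y)$, uniformly on $U$. We fix $Q$ so large that
$\cF^Q(f)<0$ on $U$ and that $y\mapsto(\cF^Q(t_i))_{i\leq e}$ has non-zero
degree on $U$ with respect to the origin.

\smallskip
\textbf{Step 3: the manifolds.}
Let $m$ be large, and choose an even integer $p\sim\sqrt{Qm/2}$. Put
$R=(m+1)/p$, so that $m/R^2\to Q/2$. For $1\leq a\leq2e-d$, define integral
linear forms in $z$ and real numbers by
\[
p_a^+=(p+j_a)t_a,\qquad p_a^-=-pt_a,\qquad
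c_a^+=(p+j_a)(R-\tau_a),\qquad c^-_a=p(R+\tau_a).
\]
Let $X$ be the toric $(\mathbb P^1)^{2e}$-bundle over
$\prod_a(\mathbb P^m\times\mathbb P^m)$ with twists $p_a^\pm$. Let $L$ be the
Kähler class whose polytope lies over the cube, with fiber over $z$ the
product of the standard $m$-simplices of sizes $c_a^\pm+p_a^\pm(z)$. Replacing
every $c^\pm_a$ by $m+1$ gives the anticanonical class.

Both $p_a^\pm(z)$ and $c_a^\pm-(m+1)$ are $O(\sqrt m)$. Hence $X$ is Fano for
large $m$, and $\|K_X+L\|_L=O(1/\sqrt m)$. The dimension of $X$ is
$n=2e+2m(2e-d)$.

The Lebesgue measure of the polytope projects to the measure on the cube with
density proportional to
\[
\prod_{a,\pm}(c_a^\pm+p_a^\pm)^m=\mathrm{const}\cdot
\prod_a\Big(1-\frac{(t_a-\tau_a)^2}{R^2}\Big)^m .
\]
The last product tends to $e^{-Q|t-\tau|^2/2}$. For a function $h$ of $z$,
formula \eqref{eq_toric} expresses $\cF_0(h)$ as the mean of $d_zh(z)$ plus
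the covariance of $h$ with
\[
g=\sum_{a,\pm}\frac{m(m+1-c_a^\pm)}{c_a^\pm+p_a^\pm}
=m\sum_a\Big(\frac{\tau_a-j_aR/(p+j_a)}{R+t_a-\tau_a}
-\frac{\tau_a}{R-t_a+\tau_a}\Big).
\]
Expanding in $1/R$ shows that, up to additive constants, $g$ tends to
$\langle j-Q\tau,t\rangle$. So $\cF_0(h)\to\cF^Q(h)$ as $m\to\infty$,
uniformly on $U$. By the invariance of the degree, for every large $m$ there
is $y\in U$ such that $\cF_0(t_i)=0$ for $i\leq e$ and $\cF_0(f)<0$.

The exchange of $z^+$ and $z^-$ preserves the density and $g$, so
$\cF_0(o_i)=0$ as well. The Futaki character thus vanishes on the torus of the
fiber. It also vanishes on the groups $\mathrm{SL}_{m+1}$ acting on the base.
Hence it vanishes on a maximal torus, and so identically. A cscK metric in $L$
could be taken torus invariant, and Donaldson's integration by parts
\cite[Section~3.3]{Don02} would then give $\cF_0(f)\geq0$. This proves part
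(2) of Theorem~B.

\section{Arbitrary polarized manifolds}
\label{sec_general}

We end with the proof of Theorem~D, so $X$ is now any projective manifold.
Restricted volumes take the place of moment polytopes, and a matching of level
sets, as in the usual proof of the Prékopa-Leindler inequality, takes the
place of the transport.

\subsection{Energy of a measure}

We use the following results of \cite{BJ23}. The energy of a probability
measure $\nu$ on $X^{\mathrm{an}}$ is
\[
\mathcal E_L(\nu)=\sup_\varphi\Big(\mathrm E^{\NA}(\varphi)
-\int\varphi\,d\nu\Big).
\]
The supremum can be taken over test configurations or over all potentials of
finite energy, and it is attained at $\varphi$ exactly when
$\MA(\varphi)=\nu$. If it is finite, $\mathcal E_L(\nu)$ is a $C^1$ function
of the ample class $L$. The invariant
\[
\beta(\nu)=\int A_X\,d\nu+\partial_{K_X}\mathcal E_L(\nu)
\]
satisfies $\beta(\MA(\varphi))=\Mab^{\NA}(\varphi)$, and
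$\beta(v)=\beta(\delta_v)$. A measure is \emph{divisorial} if it is supported
on finitely many divisorial valuations. Every measure of finite energy is a
weak limit of divisorial measures along which $\mathcal E_L$ and $\beta$
converge.

The analogue of the quantity of Section~\ref{sec_transport} is
\[
W_L(\nu)=\int\mathcal E_L(\delta_v)\,d\nu(v)-\mathcal E_L(\nu)\geq0 .
\]
For a divisorial measure it satisfies
\begin{equation}\label{eq_beta}
\beta(\nu)=\int\beta(v)\,d\nu(v)+\partial_{-K_X}W_L(\nu).
\end{equation}

\begin{prop}\label{prop_general}
Let $\nu$ be a divisorial measure. The function $L\mapsto W_L(\nu)$ has a
non-negative extension to the big cone such that, for $L$ ample and $N$ big,
\[
W_N(\nu)\leq\partial_NW_L(\nu)+\delta_L(N)\,W_L(\nu).
\]
\end{prop}

\begin{proof}
Choose a smooth compactified test configuration $\cX$ dominating
$X\times\mathbb P^1$, with central fiber $\sum_{j\in I}b_j\cX_j$, such that
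$\nu=\sum m_j\delta_{v_j}$ with $m_j\geq0$. Here $v_j$ is the restriction of
$b_j^{-1}\mathrm{ord}_{\cX_j}$ to $\mathbb C(X)$. For a big class $E$ and for
$c\in\R^I$ with positive entries, set
\[
V(E,c)=\frac{\vol(E_\cX+\sum b_jc_j\cX_j)}{n+1}
=\int_0^\infty\vol(E;\ v_j\geq\lambda-c_j\text{ for all }j)\,d\lambda .
\]
The second expression comes from the weight decomposition of sections on
$\cX$. We extend $V$ to all $c$ by the rule $V(E,c+t\one)=V(E,c)+t\vol(E)$.

The function $V$ is $C^1$, and $M_j=\partial V/\partial c_j$ is $b_j$ times
the restricted volume along $\cX_j$ \cite{BFJ09}. We have
$\sum M_j=\vol(E)$. For $i\neq j$, multiplication by the equation of $\cX_i$
shows that $M_j$ is non-decreasing in $c_i$. On the set where $M_j>0$, the
divisor $\cX_j$ is not contained in the augmented base locus, and $M_j^{1/n}$
is homogeneous of degree one and superadditive in $(E,c)$ \cite{ELMNP09}.

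For $E$ ample, the energy of a divisorial measure is a Legendre transform
\cite[Section~2]{BJ23}:
\[
\mathcal E_E(\nu)=\max_c\Big(\frac{V(E,c)}{\vol(E)}-\sum m_jc_j\Big).
\]
We take this as a definition when $E$ is big. The maximum is attained, because
$V$ does not depend on $c_j$ once $c_j-\min c$ is large. Let $(e_i)$ be the
standard basis of $\R^I$. For large $\tau$ we have
$V(E,c-\tau e_i)=\vol(E)(\mathcal E_E(\delta_{v_i})+c_i-\tau)$. Consequently
\begin{align*}
U(E,c):={}&\sum_im_i\Big(\vol(E)\big(\mathcal E_E(\delta_{v_i})+c_i\big)
-V(E,c)\Big)\\
={}&\sum_{i\neq j}m_i\int_0^\infty M_j(E,c-\tau e_i)\,d\tau .
\end{align*}
The minimum of $U(E,\cdot)$ is $\vol(E)W_E(\nu)$, and at a minimizer
$M_j=m_j\vol(E)$.

Let $c$ and $c'$ be minimizers for $L$ and $N$, and let $t>0$. Fix $i\neq j$
and consider, for $\tau\geq0$,
\[
g_L(\tau)=\frac{M_j(L,c-\tau e_i)}{L^n},\quad
g_N(\tau)=\frac{M_j(N,c'-\tau e_i)}{\vol(N)},\quad
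g(\tau)=\frac{M_j(L+tN,c+tc'-\tau e_i)}{(1+t\gamma(N))^nL^n}.
\]
These functions are non-increasing, and $g_L(0)=g_N(0)=m_j$. Let
$0<\lambda<m_j$. If $g_L(\tau)>\lambda$ and $g_N(\tau')>\lambda$, then
superadditivity gives $g(\tau+t\tau')>\lambda$. Integrating the lengths of the
superlevel sets over $\lambda$, we get $\int g\geq\int g_L+t\int g_N$. This
also holds if $m_j=0$, since then $g_L=g_N=0$. Summing over $i$ and $j$ gives
\[
U(L+tN,c+tc')\geq(1+t\gamma(N))^nL^n\big(W_L(\nu)+tW_N(\nu)\big),
\]
with equality at $t=0$.

For small $t$ of either sign, the left side is at least
$(L+tN)^nW_{L+tN}(\nu)$, with equality at $t=0$. These two differentiable
functions thus have the same derivative at $0$. Differentiating the last
inequality, we obtain
\[
\partial_NW_L(\nu)+n\frac{N\cdot L^{n-1}}{L^n}W_L(\nu)
\geq n\gamma(N)W_L(\nu)+W_N(\nu).\qedhere
\]
\end{proof}

\subsection{Conclusion of the proof}

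\begin{proof}[Proof of Theorem D]
By \cite[Theorem~A]{BJ25}, $c_1(L)$ contains a cscK metric if and only if
$\Mab^{\NA}(\varphi)\geq0$ for all $\varphi$ of finite energy, with equality
only for real product test configurations. The latter are the potentials with
$\MA(\varphi)=\delta_v$, where $v$ is induced by a real one-parameter subgroup
of a torus. Every valuation of finite log discrepancy defines a Dirac mass of
finite energy, which is the Monge-Ampère measure of some potential. So the
condition of the theorem is necessary.

Assume conversely that it holds. By Proposition~\ref{prop_general}, we may
apply Proposition~\ref{prop_ode} to $w(E)=W_E(\nu)$ and its differentials.
Together with \eqref{eq_beta}, this gives
\[
\beta(\nu)\geq\int\beta(v)\,d\nu(v)+\epsilon_0W_L(\nu)\geq\epsilon_0W_L(\nu)
\]
for every divisorial measure $\nu$. The function
$v\mapsto\mathcal E_L(\delta_v)$ is lower semicontinuous. By approximation,
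$\beta(\nu)\geq\epsilon_0W_L(\nu)\geq0$ holds for every measure
$\nu=\MA(\varphi)$ of finite energy.

Suppose that $\beta(\nu)=0$. Then
\[
0=W_L(\nu)=\int\big(\mathcal E_L(\delta_v)-\mathrm E^{\NA}(\varphi)
+\varphi(v)\big)\,d\nu(v).
\]
The integrand is non-negative, so $\varphi$ computes $\mathcal E_L(\delta_v)$
for some $v$. Hence $\nu=\delta_v$ and $\beta(v)=0$. By assumption, $\varphi$
is then a real product test configuration.
\end{proof}

\end{document}
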